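\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asynchronous AMSGrad under arbitrary delays:\\ sharp rates and the limit of linear speed-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu et al.\ showed that APAM, the asynchronous version of AMSGrad, converges at the rate $O(1/\sqrt K+\tau^2/K)$ after $K$ iterations if every delay is at most $\tau$. This gives linear speed-up for $\tau$ up to $K^{1/4}$. We prove that if the second-moment vector is initialized at a small positive value, the same updates have the rate $O(1/\sqrt K+M/K)$ on smooth non-convex problems, where $M$ is the number of workers. Delays may be arbitrarily long, reads may be inconsistent, and gradients need not be bounded. No gradient is discarded, clipped or reweighted according to its delay. For convex problems on compact convex sets we obtain the same rate, up to the square root of a logarithm in the second term. The non-convex result appears to be new even for plain asynchronous SGD with a constant step size, for which the best known delay term was $\sqrt{M\tau}/K$. We also prove that $M/K$ cannot be improved for APAM and that the positive initialization is necessary. Without it, the threshold $K^{1/4}$ is exact in the convex case, and there is no speed-up at all in the worst non-convex case.
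\end{abstract}

\section{Introduction}

Adaptive stochastic gradient methods (SGMs) are standard tools for training large models. Running them asynchronously keeps every worker busy, but each update then uses a gradient evaluated at an outdated point. A method has \emph{linear speed-up} if $K$ such gradients give the same order of error, $1/\sqrt K$, as $K$ sequential ones. The basic question is how much asynchrony is compatible with linear speed-up.

Xu et al.\ \cite{xu} gave an answer for AMSGrad \cite{reddi}: delays up to order $K^{1/4}$ are harmless. For non-adaptive SGMs it is now known that order $\sqrt K$ workers can be used under arbitrary delays, provided that the master treats old gradients differently from new ones \cite{cohen,koloskova,mishchenko}. We show that this proviso is unnecessary, for AMSGrad as well as for SGD. What AMSGrad does need is a small lower bound on its second-moment vector, and we determine its size.

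\subsection{The algorithm}
The problem is
\[
F^*=\inf_{x\in X}F(x),\qquad F(x)=\E_\xi[f(x;\xi)],
\]
with $X\subseteq\R^n$ closed and convex. Operations on vectors are componentwise, and $\|x\|_h^2=\sum_ih_ix_i^2$.

\medskip
\noindent\textbf{Algorithm 1 (APAM \cite{xu}, with floor $\eps$).}
Choose $x_1\in X$, $\beta_1,\beta_2\in[0,1)$, $\alpha>0$ and $\eps\ge0$. Set $m_0=v_0=0$ and $\hat v_0=\eps^2\mathbf 1$. For $k=1,\dots,K$, receive a stochastic gradient $g_k$, evaluated at a possibly outdated point $\hat x_k$, and set
\begin{gather}
v_k=\beta_2v_{k-1}+(1-\beta_2)g_k^2,\qquad \hat v_k=\max\{\hat v_{k-1},v_k\},\qquad h_k=\sqrt{\hat v_k}/\alpha,\label{eq:v}\\
m_k=\beta_1m_{k-1}+(1-\beta_1)g_k,\qquad
x_{k+1}=\operatorname*{arg\,min}_{x\in X}\ \ip{m_k}{x}+\tfrac12\|x-x_k\|_{h_k}^2.\label{eq:scheme}
\end{gather}

The method of \cite{xu} is the case $\eps=0$. A positive $\hat v_0$ is customary for sequential AMSGrad; see, e.g., \cite{alacaoglu}. We call $p_k=1/h_k$ the vector of step sizes. Our upper bounds use only \eqref{eq:scheme} and the monotonicity of $p_k$. They therefore also apply to SGD, momentum SGD, and AdaGrad with a positive initial accumulator.

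\subsection{Related works}
Below, $\tau$ is the largest delay and $M$ is the number of gradients being computed at once. All rates have the form $O(1/\sqrt K+\text{delay term})$, and Table~\ref{tab} lists the delay terms.

\smallskip\noindent\textbf{Asynchronous non-adaptive SGM.}
The delay term $\tau^2/K$ for constrained convex problems \cite{agarwal,feyz} was improved to $\tau/K$ for unconstrained problems in \cite{arjevani,stich}. For a constant step size, Koloskova et al.\ \cite{koloskova} obtained $\sqrt{M\tau}/K$. With bounded gradients, $(M/K)^{2/3}$ is also available \cite{koloskova,mishchenko}. Erickson and Johansson \cite{erickson} recently listed these as the state of the art for the unmodified method, and replaced the gradient bound by clipping. The term $M/K$ has been reached by changing the method: by discarding gradients \cite{cohen,ringmaster}, by delay-dependent step sizes \cite{koloskova,mishchenko}, by delay-dependent momentum weights \cite{dahan}, or, for convex problems, by querying averaged points \cite{aviv}. Asynchronous mini-batching \cite{attia} can do better on favorable delay sequences. In the non-convex case $M/K$ matches the lower bound of \cite{tyurin} for $M$ equally fast workers.

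\smallskip\noindent\textbf{Asynchronous adaptive SGM.}
The closest work is \cite{xu}. Its convex result \cite[Theorem 3]{xu} is for box constraints. Its non-convex result \cite[Theorem 5]{xu} requires bounded gradients, a bounded objective and a lower bound on the second moment. The guarantee for the buffered method FADAS \cite{fadas} depends on $\tau$ unless the learning rate is adapted to the delays. Gratton and Toint \cite{gratton} treat a broad class of blockwise preconditioned methods without bounded gradients, and Jung et al.\ \cite{jung} treat delayed Adam with $\beta_1=0$. Both assume bounded delays, and in both the delay enters the leading term.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
Method & Problem & Update uses the delay & Delay term\\\hline
SGD \cite{koloskova} & non-convex & no & $\sqrt{M\tau}/K$\\
SGD \cite{koloskova,mishchenko} & non-convex, bounded gradients & no & $(M/K)^{2/3}$\\
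Clipped SGD \cite{erickson} & non-convex & no & $\tilde O((M/K)^{2/3})$\\
Modified SGD \cite{dahan,koloskova,mishchenko} & non-convex & yes & $M/K$\\
APAM \cite{xu} & convex on a box; non-convex & no & $\tau^2/K$\\\hline
SGD, APAM (this paper) & non-convex & no & $M/K$\\
SGD, APAM (this paper) & convex on a compact set & no & $M\sqrt\ell/K$\\\hline
\end{tabular}
\caption{Delay terms for $M\le K$. Here $\ell=1+\log_2\max\{1,\tau/M\}$. The last two rows remain valid with $M=\tau$, in which case $\ell=1$.}\label{tab}
\end{table}

\subsection{Contributions}
\emph{First}, for non-convex problems we prove the rate $O(1/\sqrt K+M/K)$ with no bound on the delays, the gradients or the objective (Theorem~\ref{thm:ncvx} and its corollaries). Linear speed-up thus extends to $M=O(\sqrt K)$. Under the hypotheses of \cite{xu} themselves, the admissible delay rises from $K^{1/4}$ to $K^{1/2}$ (Remark~\ref{rem:xu}).

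\emph{Secondly}, for convex problems we prove the rate $O(1/\sqrt K+M\sqrt\ell/K)$ on any compact convex set (Theorem~\ref{thm:cvx}). In the setting of \cite{xu} this replaces $\tau^2/K$ by $\tau/K$.

\emph{Thirdly}, we show that no choice of $\alpha$ and $\eps$ improves the term $M/K$, and that the floor $\eps\gtrsim L\alpha M$ in the non-convex theorem is necessary (Theorem~\ref{thm:lower}).

The main idea is a counting argument. In a window of $W\gg M$ iterations, at most $M$ very old gradients arrive, and at most $M$ gradients are started that will become very old. The error of such a gradient is bounded by gradient norms at the two ends of its life. It is therefore paid for by a small fraction of the progress made near those two ends, however far apart they are.

\subsection{Notation and outline}
We write $\|\cdot\|$ for the Euclidean norm, $[K]=\{1,\dots,K\}$, and
\[
a_k=\nabla F(x_k),\qquad \hat a_k=\nabla F(\hat x_k),\qquad \zeta_k=g_k-\hat a_k,\qquad \gamma=\beta_1/(1-\beta_1).
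\]
Sums and maxima over $k$ run over $[K]$ unless indicated. Except in Section~\ref{sec:lower}, $C$ and $c_0$ are positive constants that depend only on $\beta_1$, and $C$ may change from line to line. We use Doob's $L^2$ inequality and Davis's inequality \cite{davis}: a real martingale $(Z_t)$ with $Z_0=0$ satisfies $\E\max_t|Z_t|\le C\,\E(\sum_t(Z_t-Z_{t-1})^2)^{1/2}$.

\smallskip\noindent\textbf{Outline.} Section~\ref{sec:model} describes the asynchrony. Sections~\ref{sec:cvx} and~\ref{sec:ncvx} treat convex and non-convex problems, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:end} concludes. The lemmas are proved in the appendices.

\section{The model of asynchrony}\label{sec:model}

\subsection{Concurrency and inconsistent reads}
The coordinates are divided into blocks, each of which is read atomically, and $X$ is a product of one convex set per block. A single block describes consistent reads with an arbitrary $X$. Blocks of size one describe lock-free reads with a box or with $X=\R^n$.

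\begin{assumption}[concurrency]\label{as:M}
There is an integer $M\ge1$, and there are possibly random indices $s_k\in[k]$, such that:
\begin{enumerate}
\item[(a)] each block of $\hat x_k$ is taken from some $x_j$ with $s_k\le j\le\min\{k,s_k+M\}$;
\item[(b)] for every $t$, at most $M$ indices $k$ satisfy $s_k<t\le k$.
\end{enumerate}
\end{assumption}

The index $s_k$ is the time at which the read for $g_k$ begins. Part (b) holds for $M$ workers that each handle one gradient at a time, whatever their speeds. Part (a) limits only the duration of the read, and it is automatic for consistent reads. We let $\tau$ be a deterministic bound on the delays $k-s_k$; the choice $\tau=K$ is always allowed. The bounded-staleness model of \cite{xu} satisfies Assumption~\ref{as:M} with $M=\tau$.

\begin{assumption}[smoothness]\label{as:L}
$\nabla F$ is $L$-Lipschitz on $\R^n$, and $F^*>-\infty$.
\end{assumption}

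\begin{assumption}[unbiasedness]\label{as:g}
There is a filtration $(\cH_k)$ such that $\hat x_k$, $g_{k-1}$ and $p_{k-1}$ are $\cH_k$-measurable, $\E[\zeta_k\mid\cH_k]=0$, and $\E\|\zeta_k\|^2<\infty$.
\end{assumption}

\begin{assumption}[monotone step sizes]\label{as:p}
$\eta\mathbf1\ge p_0\ge p_1\ge\dots\ge p_K>0$ for a number $\eta$, and $p_0$ is deterministic.
\end{assumption}

Delays may thus depend on the past but, as in \cite{xu}, not on the sample being processed. Algorithm~1 with $\eps>0$ satisfies Assumption~\ref{as:p} with $\eta=\alpha/\eps$, and \eqref{eq:v} gives
\begin{equation}\label{eq:ams}
|p_{k,i}\,g_{k,i}|\le\frac{\alpha}{\sqrt{1-\beta_2}},\qquad h_{k,i}\le\frac1\alpha\max\Big\{\eps,\max_j\|g_j\|_\infty\Big\}.
\end{equation}

\subsection{Fresh and stale gradients}
For an integer $W\ge1$, divide $[K]$ into windows $I_w=\{(w-1)W+1,\dots,wW\}\cap[K]$, and put $\bar I_w=I_w\cup\{1+\max I_w\}$. With $[x]_b$ denoting block $b$ of $x$, define the oscillations
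\[
\Omega_w=\sum_b\max_{j,l\in\bar I_w}\|[x_j-x_l]_b\|^2,\qquad \Omega(W)=\sum_w\Omega_w.
\]
Define $\Omega^\circ_w$ and $\Omega^\circ(W)$ in the same way with all coordinates regarded as one block. An index $k\in I_w$ is \emph{fresh} if $s_k\in I_{w-1}\cup I_w$, and \emph{stale} otherwise. The next lemma is the counting argument. It holds on every sample path, and $\tau$ does not appear in it.

\begin{lemma}\label{lem:count}
Let Assumptions~\ref{as:M} and~\ref{as:L} hold and let $W\ge M$. For any $d\in\R^n$ and any vectors $\bar q\mathbf1\ge q_1\ge\dots\ge q_K>0$,
\begin{align}
\sum_{k\ \mathrm{fresh}}\|x_k-\hat x_k\|^2&\le4W\,\Omega(W),\label{eq:fresh}\\
\sum_{k\ \mathrm{stale}}\|a_k-\hat a_k\|_{q_k}^2&\le\frac{8M}{W}\sum_k\|a_k-d\|_{q_k}^2+32M\bar qL^2\,\Omega(W).\label{eq:stale}
\end{align}
\end{lemma}

The convex case also requires the distance traveled during a long delay.

\begin{lemma}\label{lem:dist}
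Under Assumption~\ref{as:M}, for $W\ge M$,
\[
\sum_{k\ \mathrm{stale}}\|x_k-\hat x_k\|^2\le8M\,\Omega(W)+18M\sum_{i\ge0:\,2^iW<\tau}\Omega^\circ(2^iW).
\]
The last sum has at most $\ell=1+\log_2\max\{1,\tau/M\}$ terms.
\end{lemma}

\section{Convergence for convex problems}\label{sec:cvx}
In this section Assumptions~\ref{as:M}--\ref{as:p} hold, $F$ is convex and $X$ is compact. Let $x^*$ be a minimizer, let $D_\infty=\max_{x,y\in X}\|x-y\|_\infty$, and set
\[
\Lambda=\max_{x,y\in X}\|x-y\|_{h_0}^2+D_\infty^2\,\E\|h_K-h_0\|_1,\qquad Q=\sum_k\E\|g_k\|_{p_{k-1}}^2 .
\]
We assume $\Lambda<\infty$. Define
\[
e_k=F(x_k)-F^*,\qquad B_k=F(x_k)-F(\hat x_k)-\ip{\hat a_k}{x_k-\hat x_k}\ge0,
\]
and put $\cA=\sum_k\E e_k$, $\cD=\sum_k\E B_k$ and $\cE=\cA+\cD+\Lambda+Q$. All of these are finite. By convexity,
\begin{equation}\label{eq:three}
\ip{\hat a_k}{u-x_k}\le F(u)-F(x_k)+B_k\qquad\text{for all }u.
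\end{equation}

\subsection{Preparatory lemmas}
The first lemma is a regret bound on an interval. Its treatment of momentum follows \cite{alacaoglu}.

\begin{lemma}\label{lem:regret}
Let $1\le l\le t\le K+1$. Suppose that $u=x_l$, or that $l=1$ and $u\in X$. Then
\[
\tfrac14\|x_t-u\|_{h_{t-1}}^2\le\tfrac12\|x_l-u\|_{h_{l-1}}^2+\sum_{k=l}^{t-1}\big(\ip{g_k}{u-x_k}+\omega_k\big),
\]
where $\omega_k=(1+\gamma)^2\|m_k\|_{p_k}^2+\frac12D_\infty^2\|h_k-h_{k-1}\|_1$. The same holds with all vectors restricted to one block. Moreover, $\sum_k\E(\omega_k+\|\zeta_k\|_{p_{k-1}}^2)\le C(\Lambda+Q)$.
\end{lemma}

The second lemma bounds the total oscillation independently of the window length. It uses an earlier iterate as the comparator, a device of Shamir and Zhang \cite{shamir}.

\begin{lemma}\label{lem:osc}
For every $W\ge1$ we have $\E\,\Omega^\circ(W)\le C\eta\cE$. If $L\eta W\le1/4$, then also $\E\,\Omega(W)\le C\eta\cE$.
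\end{lemma}

\subsection{Convergence rate results}
\begin{theorem}[convex case]\label{thm:cvx}
If $L\eta M\sqrt\ell\le c_0$, then the iterates of \eqref{eq:scheme} satisfy
\[
\sum_k\E[F(x_k)-F^*]\le C(\Lambda+Q).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:regret} with $l=1$, $t=K+1$ and $u=x^*$. Taking expectations and using \eqref{eq:three} gives $\cA\le\cD+C(\Lambda+Q)$, so
\begin{equation}\label{eq:E}
\cE\le2\cD+C(\Lambda+Q).
\end{equation}
Take $W=\lceil M\sqrt\ell\,\rceil$ and $\theta=L\eta W$. Then $\theta\le2c_0$, and we require $2c_0\le1/4$.

For fresh $k$ we use $B_k\le\frac L2\|x_k-\hat x_k\|^2$. By \eqref{eq:fresh} and Lemma~\ref{lem:osc}, these indices contribute at most $C\theta\cE$ to $\cD$.

For stale $k$ we use $B_k\le\ip{a_k-\hat a_k}{x_k-\hat x_k}$. Smoothness, convexity and the optimality of $x^*$ give
\[
\|a_k-\nabla F(x^*)\|^2\le2L\big(e_k-\ip{\nabla F(x^*)}{x_k-x^*}\big)\le2Le_k .
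\]
Apply \eqref{eq:stale} with $q_k=\mathbf1$ and $d=\nabla F(x^*)$, and apply Lemma~\ref{lem:dist}. With Lemma~\ref{lem:osc} and $L\eta\le1/W$, we obtain
\[
\E\sum_{k\ \mathrm{stale}}\|a_k-\hat a_k\|^2\le C\frac{ML}{W}\cE,\qquad
\E\sum_{k\ \mathrm{stale}}\|x_k-\hat x_k\|^2\le CM\ell\eta\,\cE .
\]
By the Cauchy--Schwarz inequality, the stale indices contribute at most $C(L\eta M^2\ell/W)^{1/2}\cE\le C\sqrt\theta\,\cE$. Hence $\cD\le C\sqrt\theta\,\cE$. For small $c_0$ this is at most $\cE/4$, and \eqref{eq:E} yields $\cE\le C(\Lambda+Q)$.
\end{proof}

\begin{corollary}[APAM]\label{cor:cvx}
Suppose $\|g_k\|_\infty\le G$ almost surely. Run Algorithm~1 with $\alpha=D_\infty/\sqrt K$ and $\eps=\max\{G/K,\,L\alpha M\sqrt\ell/c_0\}$. Then
\[
\frac1K\sum_k\E[F(x_k)-F^*]\le Cn\left(\frac{GD_\infty}{\sqrt{(1-\beta_2)K}}+\frac{LD_\infty^2M\sqrt\ell}{K}\right).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:ams}, $\Lambda\le nD_\infty^2(G+\eps)/\alpha$. Splitting $p_{k-1}=p_k+(p_{k-1}-p_k)$ gives $Q\le nG\alpha K/\sqrt{1-\beta_2}+nG^2\alpha/\eps$, and the last term is at most $nG\alpha K$. Now apply Theorem~\ref{thm:cvx}.
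\end{proof}

\begin{remark}
The bound applies both to a uniformly chosen iterate and to the average of the iterates. For projected SGD, with $p_k=\eta\mathbf1$ and $\E\|g_k\|^2\le G_2^2$, Theorem~\ref{thm:cvx} with the best admissible $\eta$ gives $C(G_2D/\sqrt K+LD^2M\sqrt\ell/K)$, where $D$ is the Euclidean diameter of $X$.
\end{remark}

\section{Convergence for non-convex problems}\label{sec:ncvx}
In this section Assumptions~\ref{as:M}--\ref{as:p} hold and $X=\R^n$, so that $x_{k+1}=x_k-p_km_k$. We may take the blocks to be single coordinates. Put $\Delta=F(x_1)-F^*$ and
\[
N=\sum_k\E\|p_{k-1}\zeta_k\|^2,\qquad N'=\sum_k\E\|p_kg_k\|^2,\qquad
R=\E\sum_{i=1}^n(p_{0,i}-p_{K,i})\max_k\zeta_{k,i}^2 .
\]
The quantity $R$ accounts for the dependence of the step sizes on the noise. It vanishes for a constant step size.

\subsection{Preparatory lemmas}
Split the momentum as $m_k=\bar m_k+z_k$, where
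\[
\bar m_k=(1-\beta_1)\sum_{j\le k}\beta_1^{k-j}\hat a_j,\qquad z_k=(1-\beta_1)\sum_{j\le k}\beta_1^{k-j}\zeta_j .
\]
We use the auxiliary sequence of \cite{yanglin,xu}, but we apply it to the noise only. This is what allows unbounded gradients. Let $y_k=x_k-\gamma p_{k-1}z_{k-1}$. Since $(1+\gamma)z_k=\zeta_k+\gamma z_{k-1}$, we have $y_1=x_1$ and
\begin{equation}\label{eq:y}
y_{k+1}-y_k=-p_k\bar m_k-p_{k-1}\zeta_k+\rho_k,\qquad \rho_k=(1+\gamma)(p_{k-1}-p_k)z_k .
\end{equation}
Set $\Psi_0=\Delta+R+LN$ and
\begin{align*}
S&=\E\sum_k\|a_k\|_{p_k}^2,& T&=\E\sum_k\|\bar m_k\|_{p_k}^2,\\
U&=\E\sum_k\|a_k-\hat a_k\|_{p_k}^2,& V&=\E\sum_k\|a_k-\bar m_k\|_{p_k}^2 .
\end{align*}
By Assumptions~\ref{as:L}--\ref{as:p} and induction on $k$, the iterates are square integrable, so these quantities are finite. In the next three lemmas, $W\ge M$ and $\theta=L\eta W\le1$. The constants do not depend on $W$.

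\begin{lemma}\label{lem:move}
We have $\E\,\Omega(W)\le C(\eta W(T+R)+N)$, and
\[
\E\sum_{k=1}^{K+1}\|x_k-y_k\|^2\le CN,\qquad
\E\sum_k\|\rho_k\|_{h_{k-1}}^2\le CR,\qquad
\E\sum_k\|x_{k+1}-x_k\|^2\le2\eta T+2N .
\]
\end{lemma}

\begin{lemma}\label{lem:UV}
We have $U+V\le C\big(\frac MWS+\theta T+\Psi_0\big)$.
\end{lemma}

\begin{lemma}\label{lem:descent}
There are random variables $\pi_k\ge0$ with $\E\sum_k\pi_k\le\frac1{16}S+C(V+\theta T+\Psi_0)$ such that
\[
F(y_{k+1})\le F(y_k)-\tfrac12\|\bar m_k\|_{p_k}^2-\ip{\nabla F(y_k)}{p_{k-1}\zeta_k}+\pi_k .
\]
\end{lemma}

\subsection{Convergence rate results}
\begin{theorem}[non-convex case]\label{thm:ncvx}
Let $\Psi=\Delta+R+L\min\{N,N'\}$. If $L\eta M\le c_0$, then the iterates of \eqref{eq:scheme} satisfy
\[
\sum_k\E\|\nabla F(x_k)\|_{p_k}^2\le C\Psi,\qquad \E\max_k\|\nabla F(\hat x_k)\|^2\le CL\Psi .
\]
\end{theorem}

\begin{proof}
Take $W=\lambda M$ for an integer $\lambda$ to be chosen, so that $\theta\le\lambda c_0$. Sum the inequality of Lemma~\ref{lem:descent} and take expectations. The inner products have mean zero, so $T\le\frac18S+C(V+\theta T+\Psi_0)$. Also $S\le2T+2V$. By Lemma~\ref{lem:UV},
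\[
S+T\le3T+2V\le\tfrac38S+C_1\big(S/\lambda+\theta T+\Psi_0\big),
\]
where $C_1\ge1$ depends only on $\beta_1$. Choose $\lambda=\lceil8C_1\rceil$ and then $c_0\le1/(2C_1\lambda)$. The right side is now at most $\frac12(S+T)+C_1\Psi_0$. Using Lemmas~\ref{lem:UV} and~\ref{lem:descent} again, we get
\begin{equation}\label{eq:all}
S+T+U+V+\E\sum_k\pi_k\le C\Psi_0 .
\end{equation}

Next we compare $\Psi_0$ with $\Psi$. From $p_{k-1}\zeta_k=p_kg_k-p_k\hat a_k+(p_{k-1}-p_k)\zeta_k$ we obtain
\[
N\le3N'+6\eta(S+U)+3\eta R\le3N'+C\eta\Psi_0 .
\]
Thus $\Psi_0\le\Delta+R+3LN'+Cc_0\Psi_0$. After decreasing $c_0$, we have $\Psi_0\le6\Psi$, and \eqref{eq:all} proves the first claim.

For the second claim, let $Y=\max_{k\le K+1}(F(y_k)-F^*)$, so that $\|\nabla F(y_k)\|^2\le2LY$. Lemma~\ref{lem:descent}, \eqref{eq:all} and Davis's inequality give
\[
\E Y\le C\Psi_0+C\,\E\Big(2LY\sum_k\|p_{k-1}\zeta_k\|^2\Big)^{1/2}\le C\Psi_0+\tfrac12\E Y+CLN .
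\]
Hence $\E Y\le C\Psi_0$. Assumption~\ref{as:M}(a) implies $\|x_{s_k}-\hat x_k\|^2\le2\Omega(W)$, and therefore
\[
\max_k\|\hat a_k\|^2\le6LY+3L^2\sum_k\|x_k-y_k\|^2+6L^2\Omega(W).
\]
By Lemma~\ref{lem:move} and \eqref{eq:all}, the expectation of the right side is at most $CL\Psi_0$.
\end{proof}

Let $\bar x$ be drawn uniformly from $x_1,\dots,x_K$.

\begin{corollary}[APAM]\label{cor:ncvx}
Let $\sigma^2=\E\max_k\|\zeta_k\|_\infty^2$. Run Algorithm~1 with $\alpha=\alpha_0/\sqrt K$ and $\eps=L\alpha M/c_0$, and put
\[
\Psi_1=\Delta+\frac{nL\alpha_0^2}{1-\beta_2}+\frac{n\sigma^2}{LM}.
\]
Then
\[
\big(\E\|\nabla F(\bar x)\|\big)^2\le C\Psi_1\left(\frac{\sigma+\sqrt{L\Psi_1}}{\alpha_0\sqrt K}+\frac{LM}{K}\right).
\]
If in addition $\|g_k\|_\infty\le G$ almost surely, then
\[
\E\|\nabla F(\bar x)\|^2\le C\Psi_1\left(\frac{G}{\alpha_0\sqrt K}+\frac{LM}{K}\right).
\]
\end{corollary}

\begin{proof}
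We have $R\le n\eta\sigma^2$, and \eqref{eq:ams} gives $N'\le n\alpha_0^2/(1-\beta_2)$. So $\Psi\le C\Psi_1$. With $\Gamma=\max\{\eps,\max_k\|g_k\|_\infty\}$, \eqref{eq:ams} also gives
\[
\frac1K\sum_k\|a_k\|^2\le\frac{\Gamma}{\alpha K}\sum_k\|a_k\|_{p_k}^2 .
\]
If $\Gamma\le\eps+G$, taking expectations proves the second claim. In general, the Cauchy--Schwarz inequality yields $(\E\|\nabla F(\bar x)\|)^2\le S\,\E\Gamma/(\alpha K)$, and $\E\Gamma\le\eps+\sigma+C\sqrt{L\Psi}$ by Theorem~\ref{thm:ncvx}.
\end{proof}

The quantity $\sigma$ is bounded for bounded noise, and it is $O(\sqrt{\log(nK)})$ for sub-Gaussian noise. Heavy tails are known to slow down AMSGrad-type methods even without delays \cite{yanghe}. For SGD, bounded variance suffices.

\begin{corollary}[SGD, with or without momentum]\label{cor:sgd}
Suppose $\E\|\zeta_k\|^2\le\sigma_2^2$, and let $p_k=\eta\mathbf1$ with $\eta=\min\{c_0/(LM),\sqrt{\Delta/(L\sigma_2^2K)}\}$. Then, for arbitrary delays,
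\[
\E\|\nabla F(\bar x)\|^2\le C\left(\sigma_2\sqrt{\frac{L\Delta}{K}}+\frac{L\Delta M}{K}\right).
\]
\end{corollary}

\begin{proof}
Here $R=0$ and $N\le\eta^2\sigma_2^2K$, so Theorem~\ref{thm:ncvx} gives the bound $C(\Delta/(\eta K)+L\eta\sigma_2^2)$.
\end{proof}

\begin{remark}[the hypotheses of \cite{xu}]\label{rem:xu}
Theorem 5 of \cite{xu} has $\eps=0$, a bounded $F$, $\|g_k\|_\infty\le G$, and delays at most $\tau$. Its hypothesis on the second moment implies that, for $k\ge k_0-1$, each entry of $\hat v_k$ is zero or at least $c_*^2$. Let $K'=K-k_0+1$ and $\alpha=\alpha_0/\sqrt{K'}$. Its rate $O(1/\sqrt{K'})$ then holds for all $\tau\le c_0c_*\sqrt{K'}/(\alpha_0L)$.

Indeed, from time $k_0$ on, the updates have the form \eqref{eq:scheme} with $p_k=\alpha/\max\{c_*,\sqrt{\hat v_k}\}$. Condition on $\cH_{k_0}$ and restart there with $M=\tau$. Replace $g_{k_0}$ by $g_{k_0}+\gamma m_{k_0-1}$ and $m_{k_0-1}$ by $0$, and redefine $\hat x_k=x_{k_0}$ whenever $s_k<k_0$. The iterates are unchanged, and at most $\tau+1$ gradients acquire a bias $r_k$, with $\|r_k\|_\infty\le CG$. In the proof of the first claim of Theorem~\ref{thm:ncvx}, let $\hat a_k$ denote $\E[g_k\mid\cH_k]$. The only change is that \eqref{eq:U} below is doubled and gains the term $2\E\sum_k\|r_k\|_{p_k}^2\le CnG^2/L$. This term is added to $\Psi$, which remains bounded independently of $K'$ and $\tau$.
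\end{remark}

\section{Lower bounds}\label{sec:lower}
One would like to have the preceding results with $\eps=0$. This is impossible, even without noise. In this section $c$, $C$, $C_2$, $C_3$ and $M_0$ are positive constants depending only on $\beta_1$ and $\beta_2$.

\begin{theorem}\label{thm:lower}
Let $M_0\le M\le K$, $\alpha>0$ and $\eps\ge0$. There are a convex problem on an interval and an unconstrained problem in dimension at most two with the following properties. The gradients are exact, the reads are consistent, and the delays are at most $M$. The constants $L$, $G$, $\Delta$ and, in the convex problem, $D_\infty$ are at most $C$. For Algorithm~1, the respective errors
\[
E_{\rm cvx}=\frac1K\sum_k(F(x_k)-F^*),\qquad E_{\rm ncvx}=\min_k\|\nabla F(x_k)\|^2
\]
satisfy the following bounds.
\begin{enumerate}
\item[(i)] If $\eps>\alpha M$, then both errors are at least $M/K$.
\item[(ii)] If $\eps\le\alpha M$, then
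\begin{align*}
E_{\rm cvx}&\ge c\min\Big\{1,\ \alpha^2M^2+\frac1{\alpha K}\Big\}\ge c\Big(\frac MK\Big)^{2/3},\\
E_{\rm ncvx}&\ge c\min\Big\{1,\ \alpha M+\frac1{\alpha K}\Big\}\ge c\Big(\frac MK\Big)^{1/2}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
In the unconstrained case it suffices to construct a function $f$ with a bounded Lipschitz gradient such that $f(x_1)=0$ and $f(x_k)\ge-A$ along the run, for a constant $A$. To see this, let $\psi(t)=t$ for $t\ge-A$, and let $\psi'(t)=\max\{0,1+t+A\}$ for $t<-A$. Then $F=\psi\circ f$ is bounded below by $-A-1$, has a bounded Lipschitz gradient, and produces the same iterates and gradients as $f$.

(i) Take $f(x)=-\nu x$ and $x_1=0$. Since $p_k\le\alpha/\eps\le1/M$, we have $0\le x_k\le\nu K/M$. In the convex case take $\nu=M/K$ and $X=[0,2]$. In the unconstrained case take $\nu^2=M/K$ and $A=1$.

(ii) Put $\mu=\min\{1,\alpha M\}$. It suffices to prove $E_{\rm cvx}\ge c\mu^2$ and $E_{\rm ncvx}\ge c\mu$, and, when $\alpha M\le1$, to bound both errors below by $\min\{1,1/(\alpha K)\}$. We then use whichever example gives the larger bound.

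\smallskip\noindent\textbf{A slow coordinate.}
For $0<\nu\le1$, define the convex function $\phi$ by $\phi(0)=0$ and $\phi'(t)=-\min\{1,\max\{\nu,1-t\}\}$. Suppose $\alpha M\le1$, and run the method on $\phi$ from $0$ with any delays at most $M$. All gradients lie in $[-1,-\nu]$ and $g_1=-1$. Hence $0\le x_{k+1}-x_k\le\alpha|m_k|/\sqrt{1-\beta_2}$.

If $k_1$ is the first index with $x_{k_1}\ge1$, then $g_k=-\nu$ for $k\ge k_1+M$. It follows that $\sum_{j=k_1}^{k-1}|m_j|\le\gamma+M+\nu(k-1)$. Using also $\phi(t)\ge-1-\nu t$ for $t\ge0$, we obtain, for all $k$,
\begin{equation}\label{eq:slow}
x_k\le C_2(1+\alpha\nu(k-1)),\qquad \phi(x_k)\ge-C_3(1+\alpha\nu^2(k-1)),
\end{equation}
with $C_3\ge1$. Taking $\nu=\min\{1,1/(\alpha K)\}$ and $X=[0,2C_2+1]$ gives $E_{\rm cvx}\ge\nu$. Taking $\nu^2=\min\{1,1/(\alpha K)\}$ and $A=2C_3$ gives $E_{\rm ncvx}\ge\nu^2$.

\smallskip\noindent\textbf{An oscillating coordinate.}
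In any coordinate whose received gradients all have modulus $\mu$, we have $\sqrt{\hat v_k}\le\max\{\eps,\mu\}\le\alpha M$. Thus $p_k\ge1/M$ in that coordinate.

Let $X=[-1,1]$, $x_1=1$ and $\delta=\mu/128$. Let $F(x)=\mu x^2/(2\delta)$ for $|x|\le\delta$, and $F(x)=\mu(|x|-\delta/2)$ otherwise. Divide time into phases of $q=\lfloor M/2\rfloor$ iterations. All gradients of a phase are evaluated at one point with $|x|\ge\delta$. This point is $x_1$ in the first phase, and afterwards it is an iterate produced in the preceding phase.

Choose $M_0\ge20$ so large that $\beta_1^{q/2}\le1/4$. In the last $\lceil q/2\rceil$ iterations of a phase, $m_k$ has a fixed sign and $|m_k|\ge\mu/2$. Each of these steps moves in the same direction by at least $\mu/(2M)$, or ends on the boundary of $X$. At most $1+M/32\le q/4$ of them end in $(-\delta,\delta)$. So each phase produces at least $q/4$ iterates with $|x|\ge\delta$. This allows the next phase to be defined, and it gives $E_{\rm cvx}\ge c\mu^2$.

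\smallskip\noindent\textbf{A climbing coordinate.}
Let $0=t_1<t_2<\cdots$ be the scalar iterates obtained when every received gradient is $-\mu$. Then $t_{k+1}-t_k\ge(1-\beta_1)\mu/M$. Put $Z=\{t_{1+jM}:j\ge0\}$, and define $\chi$ by $\chi(0)=0$ and
\[
\chi'(t)=\min\Big\{3\mu,\ -\mu+\frac{8\operatorname{dist}(t,Z)}{1-\beta_1}\Big\}.
\]
Each gap of $Z$ has length at least $(1-\beta_1)\mu$. It contains two ramps of length $(1-\beta_1)\mu/2$, on which $\chi'$ has mean $\mu$, and $\chi'=3\mu$ on the rest of the gap. Therefore $\chi(t)\ge\mu t-2$ for $t\ge0$.

Run the method from the origin on $f(s,t)=\phi(s)+\chi(t)$, with $s_k=1+M\lfloor(k-1)/M\rfloor$ and $\hat x_k=x_{s_k}$. The two coordinates evolve independently. Since $\chi'=-\mu$ on $Z$, the second coordinate of $x_k$ is $t_k$.

If $\alpha M\le1$, then $\chi(t_k)\ge(1-\beta_1)\mu\alpha(k-1)-2$. With $\nu^2=(1-\beta_1)\mu/C_3$, \eqref{eq:slow} gives $f(x_k)\ge-C_3-2$. If $\alpha M>1$, take $\nu=\mu=1$. Then both coordinates equal $t_k$, and $f(x_k)\ge-2$. In either case $\|\nabla f(x_k)\|^2\ge\nu^2\ge c\mu$ for all $k$.
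\end{proof}

\begin{remark}
For $\eps=0$, the convex bound $O(1/\sqrt K+\tau^2/K)$ of \cite{xu} is therefore exact for $\alpha\asymp1/\sqrt K$ and $M_0\le\tau\le\sqrt K$. No other constant step size gives linear speed-up beyond $\tau\asymp K^{1/4}$. In the non-convex case, the error with $\eps=0$ can be of order $\sqrt{M/K}$, which is what one worker achieves alone with $K/M$ gradients. The delays push one coordinate uphill as fast as the other descends.
\end{remark}

\section{Concluding remarks}\label{sec:end}
With a floor of order $L\alpha M$, asynchronous AMSGrad has the rate $O(1/\sqrt K+M/K)$ on non-convex problems under arbitrary delays. Neither the order of the floor nor the term $M/K$ can be improved for this method. For convex problems we have the same conclusion when $\tau=O(M)$. For longer delays our convex upper bound exceeds the lower bound by the factor $\sqrt\ell=O(\sqrt{\log K})$ in the delay term, and we have not been able to remove it. Our results also do not cover delays that depend on the sample being processed; see \cite{dahan} for that setting.

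\begin{thebibliography}{99}\small
\bibitem{agarwal} A. Agarwal and J. Duchi. Distributed delayed stochastic optimization. NeurIPS, 2011.
\bibitem{alacaoglu} A. Alacaoglu, Y. Malitsky, P. Mertikopoulos, and V. Cevher. A new regret analysis for Adam-type algorithms. ICML, 2020.
\bibitem{arjevani} Y. Arjevani, O. Shamir, and N. Srebro. A tight convergence analysis for stochastic gradient descent with delayed updates. ALT, 2020.
\bibitem{attia} A. Attia, O. Gaash, and T. Koren. Faster stochastic optimization with arbitrary delays via asynchronous mini-batching. arXiv:2408.07503, 2024.
\bibitem{aviv} R. Z. Aviv, I. Hakimi, A. Schuster, and K. Y. Levy. Asynchronous distributed learning: adapting to gradient delays without prior knowledge. ICML, 2021.
\bibitem{cohen} A. Cohen, A. Daniely, Y. Drori, T. Koren, and M. Schain. Asynchronous stochastic optimization robust to arbitrary delays. NeurIPS, 2021.
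\bibitem{dahan} T. Dahan, R. Reshef, S. Goldstein, and K. Y. Levy. Bringing order to asynchronous SGD: towards optimality under data-dependent delays with momentum. arXiv:2605.02043, 2026.
\bibitem{davis} B. Davis. On the integrability of the martingale square function. Israel J. Math., 8:187--190, 1970.
\bibitem{erickson} S. Erickson and M. Johansson. Clipping makes distributed and federated asynchronous SGD robust to stragglers. arXiv:2606.13287, 2026.
\bibitem{feyz} H. R. Feyzmahdavian, A. Aytekin, and M. Johansson. An asynchronous mini-batch algorithm for regularized stochastic optimization. IEEE Trans. Automat. Control, 61, 2016.
\bibitem{gratton} S. Gratton and Ph. L. Toint. Stochastic convergence of parallel asynchronous adaptive first-order methods. arXiv:2606.01787, 2026.
\bibitem{jung} H. Jung, S. Shin, and N. Lee. Mitigating staleness in asynchronous pipeline parallelism via basis rotation. arXiv:2602.03515, 2026.
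\bibitem{koloskova} A. Koloskova, S. U. Stich, and M. Jaggi. Sharper convergence guarantees for asynchronous SGD for distributed and federated learning. NeurIPS, 2022.
\bibitem{ringmaster} A. Maranjyan, A. Tyurin, and P. Richt\'arik. Ringmaster ASGD: the first asynchronous SGD with optimal time complexity. ICML, 2025.
\bibitem{mishchenko} K. Mishchenko, F. Bach, M. Even, and B. Woodworth. Asynchronous SGD beats minibatch SGD under arbitrary delays. NeurIPS, 2022.
\bibitem{reddi} S. J. Reddi, S. Kale, and S. Kumar. On the convergence of Adam and beyond. ICLR, 2018.
\bibitem{shamir} O. Shamir and T. Zhang. Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. ICML, 2013.
\bibitem{stich} S. U. Stich and S. P. Karimireddy. The error-feedback framework: better rates for SGD with delayed gradients and compressed communication. arXiv:1909.05350, 2019.
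\bibitem{tyurin} A. Tyurin and P. Richt\'arik. Optimal time complexities of parallel stochastic optimization methods under a fixed computation model. NeurIPS, 2023.
\bibitem{fadas} Y. Wang, S. Wang, S. Lu, and J. Chen. FADAS: towards federated adaptive asynchronous optimization. arXiv:2407.18365, 2024.
\bibitem{xu} Y. Xu, Y. Xu, Y. Yan, C. Sutcher-Shepard, L. Grinberg, and J. Chen. Parallel and distributed asynchronous adaptive stochastic gradient methods. arXiv:2002.09095, 2020.
\bibitem{yanghe} J. Yang, X. Li, I. Fatkhullin, and N. He. Two sides of one coin: the limits of untuned SGD and the power of adaptive methods. arXiv:2305.12475, 2023.
\bibitem{yanglin} T. Yang, Q. Lin, and Z. Li. Unified convergence analysis of stochastic momentum methods for convex and non-convex optimization. arXiv:1604.03257, 2016.
\end{thebibliography}

\appendix
\section{Proofs of lemmas in Section~\ref{sec:model}}
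Oscillations of nonexistent windows are zero. Consecutive sets $\bar I_w$ share an index. Hence, if every block of two points $x$ and $x'$ is taken from an iterate with index in $I_w\cup I_{w+1}$, then
\begin{equation}\label{eq:two}
\|x-x'\|^2\le2(\Omega_w+\Omega_{w+1}).
\end{equation}

\noindent\textbf{Proof of Lemma~\ref{lem:count}.}
For a fresh $k\in I_w$, \eqref{eq:two} gives $\|x_k-\hat x_k\|^2\le2(\Omega_{w-1}+\Omega_w)$. Summing proves \eqref{eq:fresh}.

Let $k\in I_w$ be stale, with $s_k\in I_{w'}$ and $w'\le w-2$. By Assumption~\ref{as:M}(b) with $t=\min I_w$, at most $M$ stale indices share the same $w$. By the same assumption with $t=1+\max I_{w'}$, at most $M$ share the same $w'$. The blocks of $\hat x_k$ come from $I_{w'}\cup I_{w'+1}$, because $M\le W$. Since $q_k\le q_j$ for $j\le k$, smoothness and \eqref{eq:two} give
\begin{align*}
\|a_k-d\|_{q_k}^2&\le2\|a_j-d\|_{q_j}^2+4\bar qL^2(\Omega_{w-1}+\Omega_w)&&(j\in I_{w-1}),\\
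\|\hat a_k-d\|_{q_k}^2&\le2\|a_j-d\|_{q_j}^2+4\bar qL^2(\Omega_{w'}+\Omega_{w'+1})&&(j\in I_{w'}).
\end{align*}
Average each inequality over its $W$ values of $j$, and sum over stale $k$. Each of the two sums is at most
\[
\frac{2M}{W}\sum_j\|a_j-d\|_{q_j}^2+8M\bar qL^2\Omega(W).
\]
Now \eqref{eq:stale} follows from $\|a_k-\hat a_k\|_{q_k}^2\le2\|a_k-d\|_{q_k}^2+2\|\hat a_k-d\|_{q_k}^2$.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:dist}.}
Use $\|x_k-\hat x_k\|^2\le2\|x_{s_k}-\hat x_k\|^2+2\|x_k-x_{s_k}\|^2$. By \eqref{eq:two} and the count in the previous proof, the first terms sum to at most $8M\Omega(W)$.

A stale index has $k-s_k>W$. Group these indices according to $2^iW<k-s_k\le2^{i+1}W$, and for group $i$ use windows of length $2^iW$. If $k$ is in window $w$, then $s_k$ is in window $w-1$ or $w-2$. So each window contains at most $M$ members of the group, and $\|x_k-x_{s_k}\|^2\le3(\Omega^\circ_{w-2}+\Omega^\circ_{w-1}+\Omega^\circ_w)$. Group $i$ therefore contributes at most $18M\Omega^\circ(2^iW)$. It is empty unless $2^iW<\tau$.\qed

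\section{Proofs of lemmas in Section~\ref{sec:cvx}}
\noindent\textbf{Proof of Lemma~\ref{lem:regret}.}
The minimization in \eqref{eq:scheme} separates over blocks, so the argument applies to each block as well as to the whole vector. The optimality condition gives, for $u\in X$,
\begin{equation}\label{eq:opt}
\ip{m_k}{x_{k+1}-u}\le\tfrac12\|x_k-u\|_{h_k}^2-\tfrac12\|x_{k+1}-u\|_{h_k}^2-\tfrac12\|x_{k+1}-x_k\|_{h_k}^2 .
\end{equation}
With $u=x_k$ this implies $\|x_{k+1}-x_k\|_{h_k}\le\|m_k\|_{p_k}$, and so $\ip{m_k}{x_k-x_{k+1}}\le\|m_k\|_{p_k}^2$. Since $g_k=(1+\gamma)m_k-\gamma m_{k-1}$,
\begin{align*}
\ip{g_k}{x_k-u}={}&(1+\gamma)\ip{m_k}{x_k-x_{k+1}}+\ip{m_k}{x_{k+1}-u}\\
&+\gamma\big(\ip{m_k}{x_{k+1}-u}-\ip{m_{k-1}}{x_k-u}\big).
\end{align*}
The case $t=l$ of the lemma is trivial. For $t>l$, sum over $l\le k<t$. By \eqref{eq:opt}, the second terms sum to at most
\[
\tfrac12\|x_l-u\|_{h_{l-1}}^2-\tfrac12\|x_t-u\|_{h_{t-1}}^2+\tfrac12D_\infty^2\sum_{k=l}^{t-1}\|h_k-h_{k-1}\|_1 .
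\]
The third terms telescope. In both cases of the lemma $\ip{m_{l-1}}{x_l-u}=0$, and
\[
\gamma\ip{m_{t-1}}{x_t-u}\le\gamma^2\|m_{t-1}\|_{p_{t-1}}^2+\tfrac14\|x_t-u\|_{h_{t-1}}^2 .
\]
This proves the inequality. Jensen's inequality and the monotonicity of $p_k$ give $\sum_k\|m_k\|_{p_k}^2\le\sum_k\|g_k\|_{p_{k-1}}^2$. Assumption~\ref{as:g} gives $\E\|\zeta_k\|_{p_{k-1}}^2\le\E\|g_k\|_{p_{k-1}}^2$. The last claim follows.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:osc}.}
We first treat $\Omega(W)$. We have $\Omega_1\le\max_{x,y\in X}\|x-y\|^2\le\eta\Lambda$. For $w\ge2$, fix $l\in I_{w-1}$ and let $J=\{l,\dots,\max I_w\}$, so that $|J|\le2W$. Put
\[
Y_b=\max_{l\le t\le1+\max I_w}\|[x_t-x_l]_b\|_{[h_{t-1}]_b}^2,\qquad Y=\sum_bY_b,
\]
and let $t_b$ attain the maximum. Then $\E Y\le\Lambda$, $\Omega_w\le4\eta Y$, and $\|x_k-x_l\|^2\le\eta Y$ for $k\in J$.

For $k\in J$, let $u_k$ take block $b$ from $x_l$ if $k<t_b$, and from $x_k$ otherwise. Apply Lemma~\ref{lem:regret} to each block with $u=x_l$ and $t=t_b$, and add:
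\begin{equation}\label{eq:Y}
\tfrac14Y\le\sum_{k\in J}\big(\ip{\hat a_k}{u_k-x_k}+\omega_k\big)+\sum_bZ_b,
\end{equation}
where $Z_b=\max_{t\in J}\big|\sum_{k=l}^t\ip{[\zeta_k]_b}{[x_l-x_k]_b}\big|$.

The complementary point $u_k'=x_l+x_k-u_k$ lies in $X$, and $\|u_k-u_k'\|=\|x_l-x_k\|$. Smoothness and convexity at the common midpoint give
\[
F(u_k)+F(u_k')\le F(x_l)+F(x_k)+\tfrac L4\|x_l-x_k\|^2 .
\]
Since $F(u_k')\ge F^*$, \eqref{eq:three} yields
\begin{equation}\label{eq:mix}
\ip{\hat a_k}{u_k-x_k}\le e_l+B_k+\tfrac14L\eta Y .
\end{equation}
If $L\eta W\le1/4$, the last terms sum over $J$ to at most $Y/8$. Davis's inequality gives
\[
\E Z_b\le C\,\E\Big(Y_b\sum_{k\in J}\|[\zeta_k]_b\|_{[p_{k-1}]_b}^2\Big)^{1/2}\le\tfrac1{16}\E Y_b+C\sum_{k\in J}\E\|[\zeta_k]_b\|_{[p_{k-1}]_b}^2 .
\]
Substituting into \eqref{eq:Y}, we obtain
\[
\E\,\Omega_w\le C\eta\Big(W\,\E e_l+\sum_{k\in I_{w-1}\cup I_w}\E\big(B_k+\omega_k+\|\zeta_k\|_{p_{k-1}}^2\big)\Big).
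\]
Average over the $W$ choices of $l$ and sum over $w$. By Lemma~\ref{lem:regret}, the result is at most $C\eta\cE$.

For $\Omega^\circ(W)$, repeat the argument with all coordinates as one block. Then $u_k\in\{x_l,x_k\}$, so \eqref{eq:mix} holds without its last term, and no condition on $W$ is needed.\qed

\section{Proofs of lemmas in Section~\ref{sec:ncvx}}
We set $x_0=x_1$ and $a_0=a_1$, and recall that $\|a_1\|^2\le2L\Delta$ and $L\eta\le\theta\le1$.

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:move}.}
By Jensen's inequality and monotonicity,
\[
\|p_kz_k\|^2\le(1-\beta_1)\sum_{j\le k}\beta_1^{k-j}\|p_{j-1}\zeta_j\|^2 .
\]
Hence $\E\sum_k\|p_kz_k\|^2\le N$, which proves the bounds on $x_k-y_k$ and on $x_{k+1}-x_k$. The bound on $\rho_k$ follows from
\[
\rho_{k,i}^2/p_{k-1,i}\le(1+\gamma)^2(p_{k-1,i}-p_{k,i})\max_j\zeta_{j,i}^2 .
\]
By \eqref{eq:y}, for each coordinate $i$ and window $w$,
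\begin{align*}
\max_{j,l\in\bar I_w}(x_{j,i}-x_{l,i})^2\le{}&4W\sum_{k\in I_w}\big((p_{k,i}\bar m_{k,i})^2+\rho_{k,i}^2\big)+16\sum_{k\in\bar I_w}(x_{k,i}-y_{k,i})^2\\
&+16\max_{t\in I_w}\Big(\sum_{k\in I_w,\,k\le t}p_{k-1,i}\zeta_{k,i}\Big)^2 .
\end{align*}
Apply Doob's inequality to the last term and sum over $i$ and $w$. Since $\|p_k\bar m_k\|^2\le\eta\|\bar m_k\|_{p_k}^2$ and $\|\rho_k\|^2\le\eta\|\rho_k\|_{h_{k-1}}^2$, this proves the bound on $\E\,\Omega(W)$.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:UV}.}
Use Lemma~\ref{lem:count} with $q_k=p_k$ and $d=0$, and use $\|a_k-\hat a_k\|_{p_k}^2\le\eta L^2\|x_k-\hat x_k\|^2$ for fresh $k$. Together with Lemma~\ref{lem:move}, this gives
\begin{equation}\label{eq:U}
U\le\frac{8M}{W}S+36\eta L^2W\,\E\,\Omega(W)\le\frac{8M}{W}S+C(\theta T+R+LN).
\end{equation}
Let $d_k=a_k-\bar m_k$, so that $d_0=a_1$. Then
\[
d_k=\beta_1d_{k-1}+(1-\beta_1)\big(\gamma(a_k-a_{k-1})+a_k-\hat a_k\big).
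\]
By convexity and monotonicity,
\[
\|d_k\|_{p_k}^2\le\beta_1\|d_{k-1}\|_{p_{k-1}}^2+2(1-\beta_1)\big(\gamma^2\eta L^2\|x_k-x_{k-1}\|^2+\|a_k-\hat a_k\|_{p_k}^2\big).
\]
Summing and applying Lemma~\ref{lem:move} gives
\[
V\le2\gamma\eta L\Delta+4\gamma^2\eta L^2(\eta T+N)+2U\le2U+C(\theta T+\Psi_0).
\]
Combine this with \eqref{eq:U}.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:descent}.}
Insert \eqref{eq:y} into
\[
F(y_{k+1})\le F(y_k)+\ip{\nabla F(y_k)}{y_{k+1}-y_k}+\tfrac L2\|y_{k+1}-y_k\|^2 .
\]
Use $-\ip{u}{p_k\bar m_k}\le-\frac12\|\bar m_k\|_{p_k}^2+\frac12\|u-\bar m_k\|_{p_k}^2$ with $u=\nabla F(y_k)$, and apply Young's inequality to the term with $\rho_k$. The stated inequality follows with
\[
\pi_k=\tfrac12\|\nabla F(y_k)-\bar m_k\|_{p_k}^2+\tfrac1{32}\|\nabla F(y_k)\|_{p_{k-1}}^2+8\|\rho_k\|_{h_{k-1}}^2+\tfrac L2\|y_{k+1}-y_k\|^2 .
\]
The first term is at most $\|a_k-\bar m_k\|_{p_k}^2+\eta L^2\|x_k-y_k\|^2$. The second is at most $\frac1{16}\|a_{k-1}\|_{p_{k-1}}^2+\frac1{16}\eta L^2\|y_k-x_{k-1}\|^2$. By Lemma~\ref{lem:move}, the expected sums of the four terms are at most
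\[
V+CLN,\qquad \tfrac1{16}S+C(\Delta+\theta T+LN),\qquad CR,\qquad C(\theta T+LN+R),
\]
respectively. Adding these bounds completes the proof.\qed

\end{document}
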